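\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HD}{\dim_H}
\newcommand{\ct}{\widetilde c}
\newcommand{\chit}{\widetilde\chi}

\begin{document}

\title[Perturbations of a CIFS via a maximum principle]
{Dimensions of perturbed conformal iterated function systems via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Fishman, Simmons and Urba\'nski showed that when generators of small derivative are added to or deleted from a conformal iterated function system, the dimension of the new limit set satisfies an explicit power series equation. We give a short proof of their theorem in its full generality. We write down one positive test function for the perturbed transfer operator and read off the equation from it. No spectral gap is used, and the two cases of the original proof become one. The resulting equation is linear in its leading variable. From it we recover the asymptotic expansions for continued fractions with all partial quotients at most $N$, or all at least $N$.
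\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Continued fractions with restricted digits have been a testing ground for dimension theory since the 1920s. Let $F_{\leq N}$ and $F_{\geq N}$ be the sets of irrationals in $[0,1]$ whose partial quotients are all $\leq N$ and all $\geq N$, respectively. Jarn\'ik \cite{Jarnik} proved that $\HD(F_{\leq N}) = 1 - O(1/N)$, and Kurzweil \cite{Kurzweil} showed that this rate is the true one. In 1992 Hensley \cite{Hensley} brought perturbation theory to the problem and found that
\[
\HD(F_{\leq N}) = 1 - \frac{6}{\pi^2 N} - \frac{72\log N}{\pi^4 N^2} + O(N^{-2}).
\]
On the other side, Good \cite{Good} proved that $\HD(F_{\geq N})$ exceeds $1/2$ and tends to $1/2$, and Jaerisch and Kesseb\"ohmer \cite{JK} determined the rate. Das, Fishman, Simmons and Urba\'nski \cite{DFSU} carried both expansions to all orders.

\begin{theorem}[\cite{DFSU}]
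\label{thmleq}
There are computable real numbers $a_{i,j}$ such that for every $p\geq 1$,
\[
\HD(F_{\leq N}) = 1 + \sum_{i=1}^{p-1}\sum_{j=0}^{i-1} a_{i,j}\frac{\log^j N}{N^i} + O_p\left(\frac{\log^{p-1}N}{N^p}\right).
\]
Moreover $a_{i,i-1} = -\frac{2^{i-1} i^{i-2}}{(i-1)!}\,(6/\pi^2)^i$.
\end{theorem}

\begin{theorem}[\cite{DFSU}]
\label{thmgeq}
Write $N_1 = \log N$, $N_2 = \log N_1$, $N_3 = \log N_2$. There are computable rational numbers $d_{k,\ell}$ and $d_{i,j,k,\ell}$ such that for every $p \geq 1$ and all large $N$,
\begin{align*}
\HD(F_{\geq N}) = \frac12 + \frac1{2N_1}\Bigg[ & N_2 - N_3 + \sum_{k=1}^\infty\sum_{\ell=1}^k d_{k,\ell}\frac{N_3^\ell}{N_2^k}\\
&+ \sum_{i=1}^{p-1}\sum_{j=1}^\infty\sum_{k=-j}^\infty\sum_{\ell=0}^{j+k} d_{i,j,k,\ell}\frac{N_3^\ell}{N^i N_1^j N_2^k}\Bigg] + O_p\left(\frac1{N^p N_1}\right).
\end{align*}
\end{theorem}

Both are consequences of the main theorem of \cite{DFSU}, which is Theorem \ref{main} below. It concerns a system $S$, an exponent $\delta$ at which the pressure of $S$ is nonpositive, and a nearby system $S'$. It asserts that the dimension of $S'$ solves a power series equation $\Xi = 0$. Our purpose is to give a simpler proof of that theorem.

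The proof in \cite{DFSU}, the only one we know of, perturbs an operator with a spectral gap. It uses the Ruelle--Perron--Frobenius theorem for both $S$ and $S'$, adapted from \cite{MU} to holomorphic functions. When the pressure is negative it needs a second spectral gap, for an auxiliary operator, and proves it by a renewal argument \cite[\S5]{DFSU}. It also needs an a priori bound on the leading variable $\xi$ of the series, and a Banach space of formal series \cite[\S6]{DFSU}.

We use none of these. As observed in \cite{DFSU}, generators of small derivative contribute to the transfer operator, to leading order, a multiple of the rank one operator $f\mapsto f(0)h$, where $h$ is a fixed positive function. So instead of an eigenfunction of the perturbed transfer operator $L'$, we seek a function $\psi$ and a number $\Xi$ with
\[
L'\psi - \psi = \Xi\cdot(\text{a prescribed positive function}), \qquad \psi(0) = 1.
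\]
This problem is linear. If the prescribed function spans the range of the rank one term, then that term merely shifts $\Xi$, and it need not be small. A maximum principle solves the unperturbed problem, whether the pressure is zero or negative, and a geometric series then solves the perturbed one. Since $\psi$ is positive, $\Xi$ has the sign of the pressure of $S'$, which is zero. The only tools quoted are Cauchy's inequalities, Montel's theorem and the Fredholm alternative.

The setting, the Taylor expansion of the perturbation and the general shape of the series are those of \cite{DFSU}, as are the changes of variables in Section \ref{secgauss}. Lemma \ref{lemidentity} is a Schur complement computation, or Grushin problem; see \cite{SZ}, and see \cite{Tanaka} for Schur complements of Ruelle operators along a partition of the alphabet. Bounding a spectral radius by a positive test function is the Collatz--Wielandt method. It was applied to the Gauss map by Wirsing \cite{Wirsing}, and to numerical dimension estimates by Falk--Nussbaum \cite{FN} and Pollicott--Vytnova \cite{PV}. Compactness of transfer operators on holomorphic functions goes back to Ruelle \cite{Ruelle}. The averaging and extremum arguments of Section \ref{secmax} adapt classical ones from Perron--Frobenius theory.

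\bigskip
{\bf Outline.} Section \ref{secidentity} isolates the algebra, Section \ref{secpacifs} describes the setting, and Section \ref{secstatement} states the main theorem. Sections \ref{secmax} and \ref{secproof} prove it. Section \ref{secgauss} deduces Theorems \ref{thmleq} and \ref{thmgeq}, and Section \ref{secopen} raises two questions. Appendix \ref{appcoeff} explains how to evaluate the coefficients.

\bigskip
{\bf Conventions.} We write $A\lesssim B$ for $A = O(B)$, and $A\asymp B$ if also $B\lesssim A$. Operators and functionals are bounded, and products are read as for matrices. Thus for a vector $h$ and a functional $\nu$, the symbol $h\nu$ is the operator $f\mapsto(\nu f)h$. The constant function $1$ is denoted by $\one$.

\section{An abstract operator identity}
\label{secidentity}

\begin{lemma}
\label{lemidentity}
Let $L,Q,\Delta$ be operators on a real Banach space $\BB$ with $\|Q\Delta\|<1$. Suppose that $g,h\in\BB$, $\mu,\nu\in\BB^*$ and $\ct\in\R$ satisfy
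\begin{equation}
\label{relations}
(\Id - L)g = \ct\,h, \qquad \nu g = 1, \qquad (\Id - L)Q = \Id - h\mu, \qquad \nu Q = 0.
\end{equation}
Put $\psi = \sum_{p\geq0}(Q\Delta)^p g$. Then for every $t\in\R$,
\[
(L - \Id + t\,h\nu + \Delta)\psi = (t - \ct + \mu\Delta\psi)\,h.
\]
\end{lemma}

\begin{proof}
Since $\psi = g + Q\Delta\psi$, we have $\nu\psi = 1$ and $(\Id - L)\psi = \ct\,h + \Delta\psi - (\mu\Delta\psi)h$.
\end{proof}

\section{Point-accumulating systems}
\label{secpacifs}

\begin{definition}[{\cite[\S3]{DFSU}}]
\label{defpacifs}
Let $U\subset\R$ be a bounded open neighborhood of $0$, let $V\subset\R$ be a bounded open interval, and let $q>0$. Let $u:U\times V\to V$ and $v:U\times V\to\R$ be real-analytic, with $u(U\times V)$ precompact in $V$ and $v$ bounded. Assume that the maps $u_b = u(b,\cdot)$ satisfy
\[
|u_b'(x)| = |b|^q e^{v(b,x)}, \qquad u_0 = 0,
\]
and are uniformly contracting, possibly after a real-analytic change of coordinate on $V$.\footnote{A $C^1$ change of coordinate is no more general: shrink $V$ slightly and approximate its derivative by a polynomial.} A \emph{point-accumulating conformal iterated function system (PACIFS)} is a family $(u_b)_{b\in S}$, where $S\subset U\setminus\{0\}$ has no accumulation point other than $0$. We identify it with $S$, which may be empty.
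\end{definition}

Fix a nondegenerate compact interval $X\subset V$ containing $u(U\times V)$. Note that $0\in X$. For a word $\omega\in S^n$ write $u_\omega = u_{\omega_1}\circ\cdots\circ u_{\omega_n}$. Then $|u_\omega'|\lesssim\lambda^n$ on $X$ for some $\lambda<1$.

\subsection{Transfer operators and pressure}
If $\sum_{b\in S}|b|^{qs}<\infty$, the transfer operator and the pressure are
\[
L_{S,s} = \sum_{b\in S}|b|^{qs}\,T_{b,s}, \quad\text{where } T_{b,s}f = e^{s v(b,\cdot)}f\circ u_b,
\qquad
P(S,s) = \lim_{n\to\infty}\frac1n\log\max_X L_{S,s}^n\one .
\]
Otherwise $P(S,s) = +\infty$. On $X$ we have $L_{S,s}^n\one = \sum_{\omega\in S^n}|u_\omega'|^s$, and the limit exists by submultiplicativity. By the bounded distortion property (C2) below, it is the usual pressure, as used in \cite{DFSU,MU}. Where it is finite, $P(S,\cdot)$ is convex by H\"older's inequality and strictly decreasing by contraction. Put
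\[
\delta_S = \inf\{s : P(S,s)\leq0\}, \qquad \Theta_S = \inf\{s : P(S,s)<+\infty\},
\]
and call $S$ \emph{regular} if $P(S,\cdot)$ has a zero, which is then $\delta_S$. Under the open set condition, Bowen's formula \cite[Theorem 4.2.13]{MU} states that $\delta_S$ is the Hausdorff dimension of the limit set. We need this only in Section \ref{secgauss}.

For every positive continuous function $\psi$ on $X$ and every $n\geq1$,
\begin{equation}
\label{CW}
\min_X\frac{L_{S,s}^n\psi}{\psi} \;\leq\; e^{nP(S,s)} \;\leq\; \max_X\frac{L_{S,s}^n\psi}{\psi}.
\end{equation}
Indeed, $a\psi\leq L_{S,s}^n\psi\leq A\psi$ implies $a^k\psi\leq L_{S,s}^{nk}\psi\leq A^k\psi$ for all $k$, and $\psi\asymp\one$.

\subsection{Complex neighborhoods}
Given $S$, there are open sets $U_\C\supset S\cup\{0\}$ and $V_\C\supset X$ in $\C$, with $V_\C$ connected, such that:
\begin{itemize}
\item[(C1)] $u$ and $v$ extend to bounded holomorphic functions on $U_\C\times V_\C$, and $u(U_\C\times V_\C)$ is precompact in $V_\C$;
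\item[(C2)] the sums $v_\omega = \sum_{k=1}^n v(\omega_k,u_{\omega_{k+1}\cdots\omega_n}(\cdot))$ satisfy $|v_\omega(z) - v_\omega(x)|\lesssim1$, uniformly in $n$, $\omega\in S^n$ and $x,z\in V_\C$.
\end{itemize}
To see this, work in the contracting coordinate and let $V_\C$ be the $\rho$-neighborhood of $X$. The set $S\cup\{0\}$ is compact. So for small $\rho$ the maps $u_b$ with $b\in S\cup\{0\}$ contract $V_\C$ by a common factor $\lambda<1$, and hence send it into the $\lambda\rho$-neighborhood of $X$. This gives (C1) for small $U_\C$. The functions $v(b,\cdot)$ are uniformly Lipschitz, so summing a geometric series gives (C2).

Let $\BB$ be the real Banach space of bounded holomorphic functions on $V_\C$ that are real on $X$, with the supremum norm. By (C1), $\|L_{S,s}f\|$ is bounded by a constant times the supremum of $|f|$ over a fixed compact subset of $V_\C$. So $L_{S,s}$ is a compact operator on $\BB$, by Montel's theorem.

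\section{Statement of the main result}
\label{secstatement}

Fix a PACIFS $S$ and a real number $\delta$ with $\delta\geq\delta_S$ and $\delta>\Theta_S$. The pressure is continuous on $(\Theta_S,\infty)$, so $P(S,\delta)\leq0$.

\begin{notation}
Put
\[
L = L_{S,\delta}, \qquad h = e^{\delta v(0,\cdot)}, \qquad \nu f = f(0), \qquad \ct = \Big(\sum_{m\geq0}\nu L^m h\Big)^{-1}\in[0,\infty),
\]
and let $\alpha_1$ be the derivative of $s\mapsto L_{S,s}$ at $\delta$. To a regular PACIFS $S'$ attach the numbers
\begin{gather*}
\theta = \delta_{S'} - \delta, \qquad \eta = \sup_{b\in S\triangle S'}|b|,\\
\eta_i = \sum_{b\in S'}|b|^{q(\delta+\theta)}b^i - \sum_{b\in S}|b|^{q(\delta+\theta)}b^i \quad (i\geq0), \qquad \xi = \eta_0 - \ct .
\end{gather*}
The letter $I$ denotes a finite multiset of positive integers, in which $i$ has multiplicity $I(i)$. We write $\Sigma(I) = \sum_i iI(i)$ and $\eta_I = \prod_i\eta_i^{I(i)}$.
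\end{notation}

\begin{theorem}
\label{main}
There are $\epsilon>0$ and explicit constants $c_{I,j,k}$ $(j,k\geq0)$, independent of $S'$, with the following properties.
\begin{itemize}
\item[(i)] We have $c_{\emptyset,0,0} = 0$, $c_{\emptyset,0,1} = 1$ and $\sum_{I,j,k}|c_{I,j,k}|\,\epsilon^{\Sigma(I)+j+k}<\infty$. In particular $|c_{I,j,k}|\lesssim\epsilon^{-(\Sigma(I)+j+k)}$.
\item[(ii)] For every regular $S'$ with $\eta,|\theta|\leq\epsilon$, the series
\[
\Xi = \sum_{I,j,k}c_{I,j,k}\,\eta_I\,\theta^j\xi^k
\]
converges absolutely, and $\Xi = 0$.
\item[(iii)] If $\ct = 0$, there are unique $g\in\BB$ and $\mu\in\BB^*$ with $Lg = g$, $\mu L = \mu$ and $\nu g = \mu h = 1$. The unnormalized Lyapunov exponent $\chit = -\mu\alpha_1g$ is positive, and $c_{\emptyset,1,0} = -\chit$.
\item[(iv)] Apart from $c_{\emptyset,0,1}$, all coefficients with $k\geq1$ vanish.
\end{itemize}
\end{theorem}

\begin{remark}
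Parts (i)--(iii) contain the main theorem of \cite[\S4]{DFSU}. When $\ct = 0$ we have $\xi = \eta_0$, and the second form of the series and of the bound stated there is obtained by regarding $k$ as the multiplicity of $0$ in $I$. Properties (i)--(iii) do not determine the constants, and ours differ from those constructed in \cite{DFSU}. Part (iv) is an additional feature of the present construction.
\end{remark}

\section{A maximum principle for the unperturbed system}
\label{secmax}

In this section we produce $g$, $Q$ and $\mu$ satisfying \eqref{relations}.

\begin{lemma}
\label{lemg}
There is $g\in\BB$, positive on $X$, with $g(0) = 1$ and $g - Lg = \ct\,h$.
\end{lemma}

\begin{proof}
Write $P = P(S,\delta)\leq0$. We have $L^mh = \sum_{\omega\in S^m}|\omega_1\cdots\omega_m|^{q\delta}e^{\delta v_\omega}\,h\circ u_\omega$. So (C2) gives $\|L^mh\|\leq K\min_XL^mh$ with $K$ independent of $m$, and then \eqref{CW} gives $\|L^mh\|\asymp\nu L^mh\asymp e^{mP}$ for $m\geq1$. Put
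\[
Z_n = \sum_{m=0}^{n-1}\nu L^mh, \qquad g_n = \frac1{Z_n}\sum_{m=0}^{n-1}L^mh.
\]
Then $g_n(0) = 1$, $\|g_n\|\leq K$ and $g_n\geq1/K$ on $X$. If $P<0$ then $L^nh\to0$. If $P = 0$ then $L^nh$ is bounded and $Z_n\to\infty$. Either way,
\[
g_n - Lg_n = \frac{h - L^nh}{Z_n}\longrightarrow\ct\,h.
\]
By Montel's theorem a subsequence of $(g_n)$ converges locally uniformly to some $g\in\BB$. Along this subsequence $Lg_n\to Lg$, by (C1).
\end{proof}

\begin{lemma}
\label{lemsplit}
Every $f\in\BB$ can be written in exactly one way as
\begin{equation}
\label{split}
f = w - Lw + th, \qquad w\in\BB,\quad w(0) = 0,\quad t\in\R.
\end{equation}
The linear maps $Qf = w$ and $\mu f = t$ are bounded, and $\mu f>0$ whenever $f>0$ on $X$.
\end{lemma}

\begin{proof}
Suppose that \eqref{split} holds. Let $m = \min_Xw/g$ and $\varphi = w - mg$. Then $\varphi\geq0$ on $X$, and $m\leq0$ because $w(0) = 0$. Since $f = \varphi - L\varphi + (t + m\ct\,)h$, we get
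\begin{equation}
\label{maxprinciple}
t\,h(x)\;\geq\; f(x) + L\varphi(x)\;\geq\; f(x) \qquad\text{at every zero $x\in X$ of $\varphi$.}
\end{equation}
Such a zero exists. So $t>0$ if $f>0$ on $X$.

For uniqueness, let $f = 0$. Applying \eqref{maxprinciple} to $(w,t)$ and to $(-w,-t)$ gives $t = 0$. If $S = \emptyset$ then $w = Lw = 0$. Otherwise fix $b\in S$. By \eqref{maxprinciple}, $\varphi(x) = 0$ implies $L\varphi(x) = 0$, and hence $\varphi(u_b(x)) = 0$. Iterating, we see that $w/g$ attains its minimum over $X$ at the fixed point of $u_b$. By symmetry it attains its maximum there too. So $w/g$ is constant on $X$. As $w(0) = 0$, the function $w$ vanishes on $X$, and therefore on $V_\C$.

Finally, identify $(w,t)$ with $w + t\one\in\BB$. The map $(w,t)\mapsto w - Lw + th$ is then the identity plus a compact operator, and we have shown that it is injective. By the Fredholm alternative it has a bounded inverse.
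\end{proof}

\section{Proof of Theorem \ref{main}}
\label{secproof}

{\bf The coefficients.} Choose $r>0$ such that $\delta - r>\Theta_S$ and $U_\C$ contains the disc $|b|\leq r$. Let $M_\theta$ be multiplication by $e^{-\theta v(0,\cdot)}$, so that $M_\theta T_{0,\delta+\theta} = h\nu$ for every $\theta$. For $f\in\BB$, the functions $M_\theta(L_{S,\delta+\theta} - \Id)f$ and $M_\theta T_{b,\delta+\theta}f$ are holomorphic in all variables and are $O(\|f\|)$ for complex $|b|,|\theta|<r$. By Cauchy's inequalities we therefore have expansions
\begin{equation}
\label{taylor}
\begin{split}
M_\theta(L_{S,\delta+\theta} - \Id) &= L - \Id + \sum_{j\geq1}\theta^j\Delta_{0,j},\\
M_\theta T_{b,\delta+\theta} &= h\nu + \sum_{i\geq1}\sum_{j\geq0}b^i\theta^j\Delta_{i,j},
\end{split}
\end{equation}
where the $\Delta_{i,j}$, $(i,j)\neq(0,0)$, are operators on $\BB$ with $\|\Delta_{i,j}\|\lesssim r^{-i-j}$. With $g,Q,\mu$ from Section \ref{secmax}, define
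\begin{equation}
\label{coefficients}
c_{I,j,0} = \sum\mu\,\Delta_{i_1,j_1}Q\,\Delta_{i_2,j_2}\cdots Q\,\Delta_{i_p,j_p}\,g.
\end{equation}
This finite sum runs over all $p\geq1$ and all sequences of pairs $(i_\ell,j_\ell)\neq(0,0)$ such that $\sum_\ell j_\ell = j$ and the nonzero $i_\ell$ form the multiset $I$. In particular $c_{\emptyset,0,0} = 0$. Put $c_{\emptyset,0,1} = 1$ and let all remaining coefficients be $0$, so that (iv) holds.

\medskip
{\bf Proof of (i).} Choose $\tau\in(0,r)$ so small that $\gamma = \sum_{i,j}\tau^{i+j}\|\Delta_{i,j}\|$ satisfies
\begin{equation}
\label{small}
\sum_{p\geq1}(\gamma\|Q\|)^p\,\|g\|<\min_Xg.
\end{equation}
Then
\begin{equation}
\label{majorant}
\sum_{I,j}|c_{I,j,0}|\,\tau^{\Sigma(I)+j}\leq\gamma\|\mu\|\sum_{p\geq0}(\gamma\|Q\|)^p\,\|g\|<\infty,
\end{equation}
which gives (i) for any $\epsilon\leq\tau$.

\medskip
{\bf Proof of (ii).} Let $S'$ be regular with $|\theta|\leq r$, and write $s = \delta+\theta$ and $L' = L_{S',s}$. Since $P(S',s) = 0$, \eqref{CW} gives $\min_XL'\one\leq1$, and so $\sum_{b\in S'}|b|^{qs}\leq e^{|s|\sup|v|}$. The corresponding sum over $S$ is bounded because $\delta - r>\Theta_S$. Hence there is $C\geq1$, independent of $S'$, such that
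\begin{equation}
\label{etabound}
|\eta_i|\leq\sum_{b\in S\triangle S'}|b|^{qs+i}\leq C\eta^i \qquad(i\geq0).
\end{equation}
Put $\epsilon = \tau/C$ and assume that $\eta,|\theta|\leq\epsilon$. Then $|\eta_i|\leq\tau^i$ for all $i\geq1$.

Multiply the second line of \eqref{taylor} by $|b|^{qs}$. Add the result to the first line for each $b\in S'\setminus S$, and subtract it for each $b\in S\setminus S'$. By \eqref{etabound} the sums converge absolutely, and we obtain
\[
M_\theta(L' - \Id) = L - \Id + \eta_0\,h\nu + \Delta,
\qquad
\Delta = \sum_{j\geq1}\theta^j\Delta_{0,j} + \sum_{i\geq1}\sum_{j\geq0}\eta_i\theta^j\Delta_{i,j},
\]
with $\|\Delta\|\leq\gamma$. By \eqref{small}, the function $\psi = \sum_{p\geq0}(Q\Delta)^pg$ is positive on $X$. Multiplying out $\mu\Delta\psi$ gives $\sum_{I,j}c_{I,j,0}\,\eta_I\theta^j$, and the absolute values of all the terms add up to at most the right side of \eqref{majorant}. Thus $\Xi = \eta_0 - \ct + \mu\Delta\psi$, and Lemma \ref{lemidentity} with $t = \eta_0$ says that
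\begin{equation}
\label{key}
L'\psi - \psi = \Xi\,e^{sv(0,\cdot)}.
\end{equation}
So $L'\psi/\psi - 1$ has the sign of $\Xi$ at every point of $X$. But $\min_XL'\psi/\psi\leq1\leq\max_XL'\psi/\psi$ by \eqref{CW}. Therefore $\Xi = 0$.

\medskip
{\bf Proof of (iii).} Let $\ct = 0$, so that $Lg = g$ and $S\neq\emptyset$. Uniqueness in \eqref{split} shows that $\mu h = 1$ and that $\mu(\Id - L)$ vanishes on $\ker\nu$. This functional also vanishes on $g$, so $\mu L = \mu$. If $g'$ and $\mu'$ are any normalized fixed points, then $g' - g = 0$ by uniqueness in \eqref{split}, and applying $\mu'$ to \eqref{split} gives $\mu' = \mu$.

By \eqref{taylor}, $\Delta_{0,1}g = \alpha_1g - v(0,\cdot)(Lg - g) = \alpha_1g$. Hence $c_{\emptyset,1,0} = \mu\alpha_1g = -\chit$. Finally, differentiating $\mu L_{S,s}^ng$ at $s = \delta$ gives $n\mu\alpha_1g = \mu f_n$, where on $X$
\[
f_n = \sum_{\omega\in S^n}|u_\omega'|^\delta\log|u_\omega'|\;g\circ u_\omega .
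\]
For large $n$ this is negative, so $\chit>0$ by Lemma \ref{lemsplit}. \qed

\section{Gauss IFS examples}
\label{secgauss}

Take $u(b,x) = b/(1+bx)$, $v(b,x) = -2\log(1+bx)$ and $q = 2$, so that $u_{1/n}(x) = 1/(n+x)$ and $h = \one$. For $b\in[0,1]$ the map $u_b$ preserves $[0,1]$, and in the coordinate $\log(1+x)$ its derivative there has modulus $\frac{b(1+x)}{1+bx}\cdot\frac{b}{1+b+bx}\leq\frac12$. So Definition \ref{defpacifs} applies, with suitable neighborhoods $U,V$ of $[0,1]$.

The systems $\{1/n : n\leq N\}$ and $\{1/n : n\geq N\}$ are regular: the first is finite, and the pressure of the second tends to $+\infty$ as $s\downarrow1/2$. By Bowen's formula their pressures vanish at $\HD(F_{\leq N})$ and $\HD(F_{\geq N})$.

Write $y = 1/N$. We may assume that $p\geq2$. The Euler--Maclaurin formula gives polynomials $R_k$ with rational coefficients such that, uniformly for bounded $\sigma>0$,
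\begin{equation}
\label{EM}
\sum_{n\geq N}n^{-1-\sigma} = N^{-\sigma}\Big(\frac1\sigma + \frac y2 + \sum_{k=2}^{p-1}R_k(\sigma)y^k + O(y^p)\Big).
\end{equation}
For the sum over $n>N$, replace $y/2$ by $-y/2$. In both proofs below, increasing $p$ changes the truncated equation only by multiples of $y^p$, so the coefficients obtained do not depend on $p$.

\begin{proof}[Proof of Theorem \ref{thmleq}]
Let $S = \{1/n : n\geq1\}$, $S' = \{1/n : n\leq N\}$ and $\delta = 1$. The operator $L$ fixes $g(x) = 1/(1+x)$ and Lebesgue measure $\mu$ on $[0,1]$. So $\delta_S = 1>\Theta_S = 1/2$, $\ct = 0$, and
\[
\chit = -\int_0^1\frac{2\log x}{1+x}\,dx = \frac{\pi^2}6.
\]
Put $z = (\log N)/N$ and $w = N\theta$. By Jarn\'ik's estimate $w$ is bounded, so Theorem \ref{main} applies for large $N$. By \eqref{majorant} and \eqref{etabound}, the terms of $\Xi$ with $\Sigma(I)+j>p$ add up to $O(y^{p+1})$. In the finitely many others, expand $\eta_i = -\sum_{n>N}n^{-1-\sigma}$ by \eqref{EM}, where $\sigma = 1+i+2yw$ and $N^{-\sigma} = y^{1+i}e^{-2zw}$. After division by $y$, the equation $\Xi = 0$ becomes
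\[
G(y,z,w) = O(y^p), \qquad\text{where } G(0,z,w) = -e^{-2zw} - \chit w
\]
and $G$ is analytic near $\{(0,0)\}\times\R$. In particular $w\to-1/\chit$. The implicit function theorem gives an analytic solution $w_*(y,z)$ of $G = 0$ near $(0,0,-1/\chit)$, and $w = w_* + O(y^p)$ by the mean value theorem. Since $\theta = yw$, the Taylor polynomial of $w_*$ of degree $p-2$ gives the stated expansion, with error $O(yz^{p-1})$.

The number $a_{i,i-1}$ is the coefficient of $z^{i-1}$ in $w_*(0,z)$. Now $W = 2zw_*(0,z)$ satisfies $We^W = -2z/\chit$. Lagrange inversion gives $W = \sum_{i\geq1}\frac{(-i)^{i-1}}{i!}(-2z/\chit)^i$, and the formula for $a_{i,i-1}$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeq}]
Let $S = \emptyset$, $S' = \{1/n : n\geq N\}$ and $\delta = 1/2$. By Good's estimate, $t = 2\theta$ is positive and tends to $0$. Here $L = 0$, $\ct = 1$, $g = \one$, $\mu = \nu$, $Qf = f - f(0)$ and $\Delta_{0,j} = 0$. For $i\geq1$, $\Delta_{i,j}f(x)$ is the coefficient of $b^i\theta^j$ in $(1+bx)^{-1-2\theta}f(b/(1+bx))$. These operators preserve $\Q[x]$, and $\nu\Delta_{1,j}\one = 0$. So by \eqref{coefficients} every $c_{I,j,0}$ is rational, and it vanishes unless $\Sigma(I)\geq2$.

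Put $w = N^{-t}/t$. This is bounded, since $0<w\leq\eta_0\leq C$. The terms of $\Xi$ with $\Sigma(I)\geq p$ add up to $O(y^p)$. In the others, expand $\eta_i$ by \eqref{EM}, where $\sigma = i+t$ and $N^{-\sigma} = twy^i$. The equation $\Xi = 0$ becomes
\[
w - 1 + ty\,G(y,t,w) = O(y^p), \qquad\text{where } G(0,t,w) = w/2
\]
and $G$ is a polynomial in $y$ and $w$ whose coefficients are convergent power series in $t$ over $\Q$. In particular $w\to1$. Solving for $w$ as before gives $\log w = -tyH(y,t) + O(y^p)$, where $H$ is a convergent power series over $\Q$ with $H(0,0) = 1/2$. That is,
\begin{equation}
\label{teq}
tN_1 + \log t - tyH(y,t) = O(y^p).
\end{equation}
For small $t>0$ the left side has $t$-derivative at least $N_1$. So $t = t_* + O(y^p/N_1)$ for any small positive zero $t_*$ of the left side.

To find such a zero, put $(z_1,z_2,z_3) = (N_2/N_1,\,N_3/N_2,\,1/N_2)$ and write
\[
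t_* = \frac{N_2 - N_3 + A}{N_1} = z_1\zeta, \qquad \zeta = 1 - z_2 + z_3A.
\]
The left side of \eqref{teq} becomes $A + \log\zeta - yz_1\zeta H(y,z_1\zeta)$. This vanishes at the origin and has $A$-derivative $1$ there. So it has a zero given by a convergent power series $A(y,z_1,z_2,z_3)$ over $\Q$ without constant term. Setting first $yz_1 = 0$ and then $z_2 = z_3 = 0$ shows that
\[
A = A_0(z_2,z_3) + yz_1A_1(y,z_1,z_2,z_3), \qquad A_0 = -\log(1 - z_2 + z_3A_0),
\]
with $A_0(0,z_3) = 0$ and $A_1(0) = 1/2$. Finally, $y^iz_1^jz_2^\ell z_3^m = N_3^\ell/(N^iN_1^jN_2^k)$ with $k = \ell+m-j$, and the monomials with $i\geq p$ add up to $O(y^p)$. This is the stated expansion.
\end{proof}

\begin{remark}
The proof gives $d_{1,1,-1,0} = 1/2$ and
\[
A_0 = z_2 - z_2z_3 + \tfrac12z_2^2 + z_2z_3^2 - \tfrac32z_2^2z_3 + \tfrac13z_2^3 + \cdots.
\]
These six coefficients are $d_{1,1},d_{2,1},d_{2,2},d_{3,1},d_{3,2},d_{3,3}$. The arXiv version of \cite{DFSU} lists them with the opposite signs. As a check, $N_2 - N_3 + A_0$ is the Lambert function $W(\log N)$, and the signs above agree with its classical expansion \cite[\S2.4]{deBruijn}.
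\end{remark}

\section{Directions for further research}
\label{secopen}

If the generators accumulate at finitely many points, the leading part of the perturbation has finite rank. Is there a matrix version of \eqref{key} which again needs no smallness of that part? Also, \eqref{CW} applies equally to truncations of the series for $\psi$. Can this be used to give the error terms in Theorems \ref{thmleq} and \ref{thmgeq} good explicit constants?

\appendix
\section{Computing the coefficients}
\label{appcoeff}

The operators $\Delta_{i,j}$ in \eqref{coefficients} are Taylor coefficients of given functions. The remaining ingredients can be expressed through the iterates of $L$, which are uniformly bounded by (C2) and \eqref{CW}. For $0<z<1$ let $J_z = \sum_{n\geq0}z^nL^n$. If $L$ is replaced by $zL$, then \eqref{split} is solved by $t = \nu J_zf/\nu J_zh$ and $w = J_z(f - th)$. Operator inversion is locally Lipschitz, so Lemma \ref{lemsplit} gives, in norm as $z\uparrow1$,
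\[
\mu = \frac{\nu J_z}{\nu J_zh} + O(1-z), \qquad Q = J_z - \frac{J_zh\,\nu J_z}{\nu J_zh} + O(1-z).
\]
When $P(S,\delta)<0$ one may simply put $z = 1$. Lastly, $g = \one - Q(\one - L\one)$, because $w = \one - g$ and $t = \ct$ solve \eqref{split} for $f = \one - L\one$.

\end{document}
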